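\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{kor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\BC}{\mathbf{BC}}
\newcommand{\Orb}{\mathbf{Orb}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Sp}{\mathbf{Sp}}
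\newcommand{\Cell}{\mathbf{Cell}}
\newcommand{\Tor}{\mathbf{Tor}}
\newcommand{\Cex}{\mathbf{Cat}^{\mathrm{ex}}_{\infty}}
\newcommand{\Cle}{\mathbf{Cat}^{\mathrm{Lex}}_{\infty,*}}
\newcommand{\CAT}{\mathbf{CAT}_{\infty}}
\newcommand{\PrL}{\mathbf{Pr}^{\mathrm{L}}}
\newcommand{\St}{\widetilde{\mathbf{Sp}}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Controlled objects via carriers]{Controlled objects via carriers and the $K$-theoretic Novikov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bunke, Cisinski, Kasprowski and Winges that the algebraic $K$-theory of a left-exact $\infty$-category with $G$-action is a hereditary CP-functor on the orbit category. The required coarse homology theory is built from diagrams of compact objects indexed by posets with a free $G$-action.
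\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a short proof of the main theorem of Bunke, Cisinski, Kasprowski and Winges \cite{BCKW}. A left-exact $\infty$-category with an action of a group $G$ determines, through algebraic $K$-theory, a functor $M$ on the orbit category $G\Orb$. The theorem says that $M$ comes from an equivariant coarse homology theory with certain additional properties. By \cite{desc}, it follows for large classes of groups that the assembly map
\[ \colim_{G_{\Fin}\Orb} M\to M(*) \]
from the orbits with finite stabilisers is split injective. Statements of this kind are known as the $K$-theoretic Novikov conjecture.

The work lies in constructing suitable categories of controlled objects. We use a different model from that of \cite{BCKW}, in which each of the required properties has a brief direct proof. Section~\ref{sec:statement} states the theorem. Section~\ref{sec:overview} describes the model and its relation to earlier work.

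\subsection{Functors on the orbit category and the main theorem}\label{sec:statement}

An $\infty$-category is left-exact if it is pointed and has finite limits. The small ones and the functors preserving finite limits form an $\infty$-category $\Cle$. The inclusion of the full subcategory $\Cex$ of stable $\infty$-categories has a left adjoint $\St$, by the dual of \cite[Prop.~C.1.1.7]{SAG}. The $K$-theory of a left-exact $\infty$-category is defined as the non-connective $K$-theory of its stabilisation.

Let $G$ be a group. Let $j\colon BG\to G\Orb$ be the inclusion of the free orbit, sending $g$ to right multiplication by $g^{-1}$, and write $j_!$ for left Kan extension along $j$. For $\bD$ in $\Fun(BG,\Cle)$ we set
\[ K\bD_G:=K\circ\St\circ j_!\bD\colon G\Orb\to\Sp\ . \]

Let $G\BC$ be the category of $G$-bornological coarse spaces. An equivariant coarse homology theory is a functor from $G\BC$ to a cocomplete stable $\infty$-category which is coarsely invariant, vanishes on flasques, and is $u$-continuous and excisive \cite{equicoarse}. We recall each of these terms, and those in the next definition, at the place where it is used.

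\begin{ddd}[\cite{desc}]\label{def:cp}
Let $\bM$ be stable, complete, cocomplete and compactly generated. A functor $M\colon G\Orb\to\bM$ is a \emph{CP-functor} if there is an equivariant coarse homology theory $E\colon G\BC\to\bM$ such that:
\begin{enumerate}
\item $E$ is continuous, is strongly additive and admits transfers.
\item $M(S)\simeq E(G_{can,min}\otimes S_{min,max})$, naturally for $S$ in $G\Orb$.
\end{enumerate}
It is a \emph{hereditary CP-functor} if its composition with $\Res_\phi\colon Q\Orb\to G\Orb$ is a CP-functor for every surjective homomorphism $\phi\colon G\to Q$.
\end{ddd}

\begin{theorem}[{\cite[Sec.~1.1]{BCKW}}]\label{thm:main}
For every group $G$ and every $\bD$ in $\Fun(BG,\Cle)$, the functor $K\bD_G$ is a hereditary CP-functor.
\end{theorem}

We prove this with $K$ replaced by any finitary localising invariant which preserves products and has a target as in Definition~\ref{def:cp} (Theorem~\ref{thm:general}). The consequence for linear groups is recorded in Corollary~\ref{kor:linear}.

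\subsection{Carriers and earlier work}\label{sec:overview}

After stabilising and Ind-completing, the coefficients form a compactly generated stable $\infty$-category $\bC$ with $G$-action. A \emph{carrier} on a space $X$ is a poset $P$ with a free $G$-action, together with an equivariant monotone family $(\beta(p))_{p\in P}$ of subsets of $X$ which is uniformly bounded and locally finite. Our controlled objects are the left Kan extensions along $\beta$ of equivariant diagrams $P\to\bC$ with compact values. They form a stable $\infty$-category, which we localise at the maps that compare an object with its thickenings.

Everything then follows from elementary operations on carriers.
\begin{enumerate}
\item \emph{Glueing} two carriers along the containment relation produces cofibres.
\item \emph{Moving} a carrier by a bounded amount does not change the object in the localisation. This gives coarse invariance and continuity.
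\item \emph{Cutting} a carrier along a downward closed subset gives excision and the values on orbits.
\item \emph{Pulling back} a carrier along a covering gives transfers.
\end{enumerate}

The closest earlier work is \cite{BCKW}, which contains the only other proof known to us in this generality. We follow its overall plan. In particular, the use of diagrams on a poset of subsets, the localisation with its colimit formula for morphisms, the Eilenberg swindle, the comparison of cofibres in the proof of excision, and the change of coefficients for the hereditary property all have counterparts there.

The difference lies in the choice of objects. Those of \cite{BCKW} are sheaves satisfying a finiteness condition for every subgroup of $G$, and much work is needed to show that transfers preserve this condition and to compute with it \cite[Sec.~3.4 and 5.4]{BCKW}. Continuity is then imposed by a Kan extension, and all other properties have to be carried through it \cite[Sec.~5.1 and 6.2]{BCKW}. Here there is no sheaf condition. Because the action on $P$ is free, ordinary compactness in $\bC$ is the only condition on values, and continuity holds without any modification.

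Several other ideas are borrowed. Prescribing control cell by cell comes from the controlled CW-complexes of \cite{Weiss,UW,BKW}, and diagrams on posets of cells were used for assembly by Ranicki and Weiss \cite{RW}. Cutting plays the role of the Karoubi filtrations of controlled algebra \cite{PW,CP}. Our torsion objects and Proposition~\ref{prop:hom} are modelled on Tamarkin's torsion objects, as treated by Guillermou and Schapira \cite{GS}.

No result of \cite{BCKW} is used. Besides standard facts on presentable $\infty$-categories and Verdier quotients, the proof of Theorem~\ref{thm:main} relies on two general results, both of which also underlie \cite{BCKW}. They are the formal properties of $K$-theory (Theorem~\ref{thm:K}) and Barwick's unfurling construction (Theorem~\ref{thm:unfurl}).

\section{\texorpdfstring{$\infty$}{Infinity}-category background}

\subsection{Verdier quotients and localising invariants}

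We write $[M,N]$ for the group of homotopy classes of morphisms in a stable $\infty$-category. An exact functor is fully faithful if it is bijective on these groups.

Let $\bB$ be a full stable subcategory of $\bV$ in $\Cex$. The Verdier quotient $\bV/\bB$ is the cofibre of the inclusion. The $\infty$-category of exact functors on $\bV/\bB$ is that of the exact functors on $\bV$ which vanish on $\bB$, and the homotopy category of $\bV/\bB$ is the classical Verdier quotient \cite[Thm.~I.3.3]{NS}. We therefore have the following facts \cite[Sec.~2.1]{Neeman}.
\begin{enumerate}
\item[(V1)] Every morphism in $\bV/\bB$ has the form $\phi s^{-1}$ for morphisms $\phi$ and $s$ of $\bV$ with $\Cofib(s)$ in $\bB$.
\item[(V2)] A morphism of $\bV$ vanishes in $\bV/\bB$ if and only if it factors through an object of $\bB$.
\end{enumerate}

The next lemma is a classical criterion of Verdier. Let $\bA$, $\bB$ and $\bI$ be full stable subcategories of $\bV$ with $\bI\subseteq\bA\cap\bB$.

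\begin{lem}\label{lem:verdier}
Assume:
\begin{enumerate}
\item Every object of $\bV$ receives a morphism from an object of $\bA$ with cofibre in $\bB$.
\item Every morphism from an object of $\bA$ to an object of $\bB$ factors through an object of $\bI$.
\end{enumerate}
Then $\bA/\bI\to\bV/\bB$ is an equivalence.
\end{lem}
\begin{proof}
The functor is essentially surjective by (1), and faithful on homotopy categories by (V1), (V2) and (2). For fullness, let $s\colon M\to A$ have target in $\bA$ and cofibre in $\bB$. Factor $A\to\Cofib(s)$ through $I$ in $\bI$, and let $s'\colon A'\to A$ be the fibre of $A\to I$. Then $A'$ lies in $\bA$ and $s'$ factors through $s$. So a fraction with denominator $s$ can be rewritten with denominator $s'$.
\end{proof}

Let $\bM$ be stable and cocomplete. A functor $H\colon\Cex\to\bM$ is a \emph{finitary localising invariant} if it preserves zero objects and filtered colimits, inverts idempotent completions, and sends every sequence $\bB\to\bV\to\bV/\bB$ as above to a cofibre sequence. Such a functor preserves finite products, so $H(F\oplus F')\simeq H(F)+H(F')$ for parallel exact functors $F$ and $F'$.

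\begin{theorem}[{\cite[Sec.~9]{BGT}, \cite[Thm.~1.3]{KW}}]\label{thm:K}
Non-connective $K$-theory $K\colon\Cex\to\Sp$ is a finitary localising invariant and preserves set-indexed products.
\end{theorem}

\subsection{Diagrams on \texorpdfstring{$G$}{G}-posets}

From now on, $\bC$ is a compactly generated stable $\infty$-category with $G$-action. Let $G\Pos$ be the category of posets with $G$-action and equivariant monotone maps. We regard $G$-sets as discrete $G$-posets. For $P$ in $G\Pos$ we set
\[ \bC[P]:=\Fun(P,\bC)^{hG}\ , \]
where $G$ acts by conjugation. This $\infty$-category is stable and presentable. The evaluations $M\mapsto M(p)$ in $\bC$ preserve limits and colimits and jointly detect equivalences. We call $M$ \emph{pointwise compact} if every $M(p)$ is compact in $\bC$.

For $a\colon P\to Q$ in $G\Pos$, the restriction $a^*$ has a left adjoint $a_!$ given by
\begin{equation}\label{eq:kan}
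(a_!M)(q)\simeq\colim_{\{p\,\mid\,a(p)\le q\}}M(p)\ .
\end{equation}
Indeed, the non-equivariant adjunction passes to homotopy fixed points. If $a$ is the inclusion of a full subposet, then $a_!$ is fully faithful. Passing to left adjoints makes $\bC[-]$ a covariant functor from $G\Pos$ to the $\infty$-category $\CAT$ of large $\infty$-categories.

A pointwise inequality $a\le b$ induces $a^*\to b^*$, and hence $b_!\to a_!$. This is compatible with composition of maps and of inequalities. In particular, a transformation $b_!\to a_!$ assembled from inequalities depends, up to homotopy, only on $a$ and $b$.

Evaluation at $1$ is an equivalence $\bC[G]\simeq\bC$. For $p$ in $P$ and $D$ in $\bC$, the \emph{cell} $\langle p,D\rangle$ in $\bC[P]$ is the left Kan extension of $D$ along $G\to P$, $g\mapsto gp$. We have
\begin{equation}\label{eq:cell}
[\langle p,D\rangle,N]\cong[D,N(p)]\qquad\text{and}\qquad a_!\langle p,D\rangle\simeq\langle a(p),D\rangle\ .
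\end{equation}
The cells with $D$ compact are therefore compact generators of $\bC[P]$. We denote full subcategories of compact objects by $(-)^\omega$.

\begin{lem}\label{lem:induction}
If $\bC=\Ind(\bD)$ for $\bD$ in $\Fun(BG,\Cex)$, then there is an equivalence $\bC[-]^\omega\simeq\Idem(j_!\bD)$ of functors $G\Orb\to\Cex$.
\end{lem}
\begin{proof}
The contravariant functor $S\mapsto\Fun(S,\bC)^{hG}$ is defined for all spaces $S$ with $G$-action, and it sends colimits to limits. It is therefore right Kan extended from the representable object $G$, where it is given by $\bC$ by the Yoneda lemma. Passing to left adjoints turns these limits into colimits in the $\infty$-category $\PrL$ of presentable $\infty$-categories \cite[Cor.~5.5.3.4, Thm.~5.5.3.18]{HTT}. It also inverts the action of $G$, which matches the inverse in the definition of $j$. Hence $\bC[-]\simeq j_!\bC$ as functors $G\Orb\to\PrL$. Since $\Ind\colon\Cex\to\PrL$ preserves colimits, $j_!\bC\simeq\Ind(j_!\bD)$. Now take compact objects.
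\end{proof}

\section{Cellular objects on bornological coarse spaces}

\subsection{Blocks}

A \emph{$G$-bornological coarse space} \cite{equicoarse} is a $G$-set $X$ with two invariant collections of sets. The \emph{entourages} are subsets of $X\times X$. They include the diagonal $\Delta$ and are closed under subsets, finite unions, inverses and composition, and each lies in an invariant entourage. The \emph{bounded sets} are subsets of $X$. They cover $X$ and are closed under subsets and finite unions. For every entourage $U$ and bounded set $B$, the thickening
\[ U[B]:=\{x\in X\mid (x,y)\in U\text{ for some }y\in B\} \]
is required to be bounded. The morphisms of $G\BC$ are the equivariant maps which are controlled (images of entourages are entourages) and proper (preimages of bounded sets are bounded). Two points lie in the same \emph{coarse component} if the pair they form belongs to an entourage.

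The space $X\otimes Y$ is the product set with the structures generated by products of entourages and of bounded sets. For a $G$-set $S$, all subsets of $S_{min,max}$ and $S_{max,max}$ are bounded. The entourages are the subsets of $\Delta$ in the first case and all subsets of $S\times S$ in the second. In $G_{can,min}$ the bounded sets are the finite ones, and the entourages are the subsets of the sets $G(F\times F)$ with $F$ finite.

Let $X$ be in $G\BC$. We write $\cU(X)$ for the directed poset of invariant entourages containing $\Delta$.

\begin{ddd}
A \emph{block} of $X$ is a non-empty subset $B$ such that $B\times B$ is an entourage. The blocks form a $G$-poset $\Bl(X)$ under inclusion, and we set
\[ \bF(X):=\bC[\Bl(X)]\ . \]
\end{ddd}

Every block is bounded, since it lies in a thickening of a point. An equivariant controlled map $f$ induces a map of posets of blocks by taking images, which we also call $f$. Thus $\bF$ is a functor on $G\BC$.

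For $U$ in $\cU(X)$, thickening is a map $t_U\colon\Bl(X)\to\Bl(X)$ in $G\Pos$. We have $\id\le t_U$ and $t_Ut_V=t_{UV}$. We obtain an endofunctor of $\bF(X)$ and a transformation
\[ \tau_U:=t_{U,!}\ ,\qquad\epsilon_U\colon\tau_U\to\id\ . \]
An inclusion $U\subseteq U'$ induces a \emph{transition map} $\tau_{U'}\to\tau_U$. Both $\epsilon_V\tau_U\colon\tau_{VU}\to\tau_U$ and $\tau_U\epsilon_V\colon\tau_{UV}\to\tau_U$ are transition maps.

\subsection{Carriers}

Let $X$ be in $G\BC$.

\begin{ddd}
A \emph{carrier} on $X$ is a map $\beta\colon P\to\Bl(X)$ in $G\Pos$ such that $G$ acts freely on $P$ and the following hold:
\begin{enumerate}
\item[(C1)] There is $U$ in $\cU(X)$ with $\beta(p)\times\beta(p)\subseteq U$ for all $p$. We then call $\beta$ \emph{$U$-small}.
\item[(C2)] Every bounded subset of $X$ meets $\beta(p)$ for only finitely many $p$.
\end{enumerate}
An object of $\bF(X)$ is \emph{cellular} if it is equivalent to $\beta_!M$ for a carrier $\beta$ and a pointwise compact $M$ in $\bC[P]$. We write $\Cell(X)$ for the full subcategory of cellular objects.
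\end{ddd}

We record some immediate consequences.
\begin{itemize}
\item By (C2), the cardinality of $P$ is bounded in terms of $X$. So $\Cell(X)$ is essentially small.
\item By (C2), every subset $P_{\le p}$ is finite. So left Kan extension from an invariant subposet of $P$ preserves pointwise compact objects, by \eqref{eq:kan}.
\item Every map $\alpha\colon P\to\Bl(X)$ in $G\Pos$ with $\alpha\le\beta$ is a carrier.
\item The map $t_U\beta$ is a carrier, since $U[\beta(p)]$ meets $B$ if and only if $\beta(p)$ meets $U^{-1}[B]$. So $\tau_U$ preserves $\Cell(X)$.
\end{itemize}

\begin{lem}[Glueing]\label{lem:glue}
$\Cell(X)$ is a stable subcategory of $\bF(X)$.
\end{lem}
\begin{proof}
It contains $0$ and is closed under shifts. Let $\phi\colon\beta_!M\to\gamma_!N$ be a morphism of cellular objects, with carriers $\beta$ and $\gamma$ defined on $P$ and $Q$. Extend the orders of $P$ and $Q$ to $R:=P\sqcup Q$ by declaring, for $p$ in $P$ and $q$ in $Q$,
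\[ q<p\quad\Longleftrightarrow\quad\gamma(q)\subseteq\beta(p)\ . \]
Then $\beta$ and $\gamma$ combine to a carrier $\delta\colon R\to\Bl(X)$. Let $a\colon P\to R$ and $b\colon Q\to R$ be the inclusions.

The unit $b_!N\to\delta^*\delta_!b_!N\simeq\delta^*\gamma_!N$ is an equivalence at every $p$ in $P$. Indeed, by \eqref{eq:kan} both sides are the colimit of $N$ over $\{q\mid\gamma(q)\subseteq\beta(p)\}$. Hence $\delta_!$ induces a bijection
\[ [a_!M,b_!N]\cong[M,a^*b_!N]\cong[M,\beta^*\gamma_!N]\cong[\beta_!M,\gamma_!N]\ . \]
So $\phi\simeq\delta_!\psi$ for a morphism $\psi$ between pointwise compact objects, and $\Cofib(\phi)\simeq\delta_!\Cofib(\psi)$ is cellular.
\end{proof}

Let $\beta\colon P\to\Bl(X)$ be a carrier and let $M$ in $\bC[P]$ be pointwise compact. Let $P_0$ be an invariant downward closed subset of $P$ with complement $P_1$, and let $\beta_k$ be the restriction of $\beta$ to $P_k$.

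\begin{lem}[Cutting]\label{lem:cut}
There is a cofibre sequence
\[ \beta_{0,!}M_0\to\beta_!M\to\beta_{1,!}M_1 \]
with $M_k$ in $\bC[P_k]$ pointwise compact.
\end{lem}
\begin{proof}
Let $i_k\colon P_k\to P$ be the inclusions and set $M_0:=i_0^*M$. The cofibre $M'$ of the counit $i_{0,!}M_0\to M$ is pointwise compact and vanishes on $P_0$. Set $M_1:=i_1^*M'$. Since $P_0$ is downward closed, $i_{1,!}M_1$ also vanishes on $P_0$. So the counit $i_{1,!}M_1\to M'$ is an equivalence. Now apply $\beta_!$.
\end{proof}

\subsection{Localisation}

Let $X$ be in $G\BC$.

\begin{ddd}
A cellular object $T$ is \emph{torsion} if $\epsilon_U\colon\tau_UT\to T$ is zero for some $U$ in $\cU(X)$. We write $\Tor(X)$ for the full subcategory of torsion objects.
\end{ddd}

For cellular objects $M$ and $N$ we set
\[ \{M,N\}:=\colim_{U\in\cU(X)}[\tau_UM,N]\ . \]
This functor sends cofibre sequences in either variable to long exact sequences.

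\begin{lem}\label{lem:torsion}
\mbox{}
\begin{enumerate}
\item A cellular object $T$ is torsion if and only if $\{M,T\}=0$ for all cellular $M$. In particular, $\Tor(X)$ is a stable subcategory.
\item For cellular $M$, the cofibre of $\epsilon_V\colon\tau_VM\to M$ is torsion.
\end{enumerate}
\end{lem}
\begin{proof}
If $\{T,T\}=0$, then the class of $\id_T$ vanishes, which says that $T$ is torsion. Conversely, suppose that $\epsilon_V$ vanishes on $T$. For every $\phi\colon\tau_UM\to T$, naturality gives $\phi\circ\epsilon_V\simeq\epsilon_V\circ\tau_V(\phi)\simeq0$. Hence $\{M,T\}=0$. This proves (1).

The map $\{M,N\}\to\{\tau_VM,N\}$ induced by $\epsilon_V$ is the colimit over $U$ of the transition maps $[\tau_UM,N]\to[\tau_{UV}M,N]$. It is therefore bijective for all $N$. So the cofibre $T$ of $\epsilon_V$ satisfies $\{T,N\}=0$ for all $N$, and taking $N=T$ proves (2).
\end{proof}

\begin{ddd}
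The $\infty$-category of \emph{controlled objects} on $X$ is
\[ \bV(X):=\Cell(X)/\Tor(X)\ . \]
\end{ddd}

By Lemma~\ref{lem:torsion}, every $\epsilon_U$ is an equivalence in $\bV(X)$.

\begin{prop}\label{prop:hom}
The rule $\phi\mapsto\phi\epsilon_U^{-1}$ is a bijection $\{M,N\}\to[M,N]_{\bV(X)}$.
\end{prop}
\begin{proof}
Suppose that $\phi\epsilon_U^{-1}$ vanishes. By (V2), $\phi$ factors through a torsion object $T$. Its class is then zero, because $\{M,T\}=0$.

For surjectivity, use (V1) to write a morphism as $\phi s^{-1}$, where $s\colon M'\to M$ has torsion cofibre. Then $\{M,M'\}\to\{M,M\}$ is surjective, so $\epsilon_U\simeq s\psi$ for some $U$ and some $\psi\colon\tau_UM\to M'$. Hence $\phi s^{-1}\simeq\phi\psi\epsilon_U^{-1}$.
\end{proof}

Let $\beta\colon P\to\Bl(X)$ be a carrier and let $M$ in $\bC[P]$ be pointwise compact. Let $\gamma\colon P\to\Bl(X)$ be a map in $G\Pos$.

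\begin{lem}[Moving]\label{lem:move}
If $\beta\le\gamma\le t_U\beta$ for some $U$ in $\cU(X)$, then $\gamma$ is a carrier and $\gamma_!M\to\beta_!M$ is an equivalence in $\bV(X)$.
\end{lem}
\begin{proof}
The map $\gamma$ is a carrier because $t_U\beta$ is one. The chain $\beta\le\gamma\le t_U\beta\le t_U\gamma$ induces
\[ \tau_U\gamma_!M\to\tau_U\beta_!M\to\gamma_!M\to\beta_!M\ . \]
Both composites of two consecutive maps are instances of $\epsilon_U$. By two-out-of-six, all three maps are equivalences in $\bV(X)$.
\end{proof}

\subsection{Functoriality}

Let $f\colon X\to Y$ be a morphism in $G\BC$.

\begin{lem}\label{lem:push}
\mbox{}
\begin{enumerate}
\item $f_!\colon\bF(X)\to\bF(Y)$ preserves cellular objects.
\item Let $U$ in $\cU(X)$ and $V$ in $\cU(Y)$ satisfy $(f\times f)(U)\subseteq V$. If $\epsilon_U$ vanishes on $T$, then $\epsilon_V$ vanishes on $f_!T$.
\end{enumerate}
\end{lem}
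\begin{proof}
If $\beta$ is a carrier, then so is $f\beta$, since $f$ is controlled and proper. This proves (1). For (2), the inequalities $f\le ft_U\le t_Vf$ show that $\epsilon_V\colon\tau_Vf_!T\to f_!T$ factors through $f_!(\epsilon_U)$.
\end{proof}

Thus $\Tor$ and $\Cell$ are subfunctors of $\bF$, and the cofibre of $\Tor\to\Cell$ is a functor $\bV\colon G\BC\to\Cex$.

\section{Properties of \texorpdfstring{$\bV$}{V}}\label{sec:props}

We fix a finitary localising invariant $H\colon\Cex\to\bM$ and set
\begin{equation}\label{eq:E}
E:=H\circ\bV\simeq\Cofib(H\circ\Tor\to H\circ\Cell)\colon G\BC\to\bM\ .
\end{equation}
In this section we verify the conditions of Definition~\ref{def:cp} other than transfers.

\subsection{Coarse invariance}\label{sec:invariance}

Two morphisms $f,g\colon X\to Y$ are \emph{close} if the pairs $(f(x),g(x))$ form an entourage. A functor on $G\BC$ is \emph{coarsely invariant} if it inverts the projection $\{0,1\}_{max,max}\otimes X\to X$ for every $X$.

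\begin{prop}\label{prop:close}
If $f$ and $g$ are close, then $\bV(f)\simeq\bV(g)$. In particular, $E$ is coarsely invariant.
\end{prop}
\begin{proof}
Choose a symmetric $V$ in $\cU(Y)$ containing all pairs $(f(x),g(x))$. The formula $h(B):=f(B)\cup g(B)$ defines a map $h\colon\Bl(X)\to\Bl(Y)$ with
\[ f\le h\le t_Vf\qquad\text{and}\qquad g\le h\le t_Vg\ . \]
By Lemma~\ref{lem:move}, $h_!$ preserves cellular objects, and the transformations $f_!\leftarrow h_!\to g_!$ become equivalences of functors $\Cell(X)\to\bV(Y)$. Hence $\bV(f)\simeq\bV(g)$. The second assertion follows because the projection has an inverse up to closeness.
\end{proof}

\subsection{Flasques}

A space $X$ is \emph{flasque} if it has an endomorphism $f$ such that:
\begin{enumerate}
\item $f$ is close to $\id_X$.
\item $\bigcup_{n\in\nat}(f^n\times f^n)(U)$ is an entourage for every entourage $U$.
\item Every bounded set is disjoint from $f^n(X)$ for some $n$, and hence for all larger $n$.
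\end{enumerate}

\begin{prop}
If $X$ is flasque, then $E(X)\simeq0$.
\end{prop}
\begin{proof}
Consider the endofunctor $\Theta:=\bigoplus_{n\in\nat}f^n_!$ of $\bF(X)$. Let $\beta\colon P\to\Bl(X)$ be a carrier, and give $\nat$ the discrete order. The map
\[ \gamma\colon\nat\times P\to\Bl(X)\ ,\qquad(n,p)\mapsto f^n(\beta(p)) \]
satisfies (C1) by (2). It satisfies (C2) by (3) and the properness of each $f^n$. Since $\Theta\beta_!M\simeq\gamma_!\pr_P^*M$, the functor $\Theta$ preserves cellular objects.

Suppose that $\epsilon_U$ vanishes on $T$, and let $V$ be the entourage in (2). By Lemma~\ref{lem:push}, $\epsilon_V$ vanishes on every $f^n_!T$. It then vanishes on $\Theta T$, because $\tau_V$ preserves sums.

So $\Theta$ induces an exact endofunctor of $\bV(X)$. There we have $\Theta\simeq\id\oplus f_!\Theta\simeq\id\oplus\Theta$, by (1) and Proposition~\ref{prop:close}. Applying $H$ gives $\id_{E(X)}\simeq0$.
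\end{proof}

\subsection{\texorpdfstring{$u$}{u}-continuity}

For $U$ in $\cU(X)$, let $X_U$ be $X$ with the same bounded sets and with the coarse structure generated by $U$. The functor $E$ is \emph{$u$-continuous} if $\colim_{U\in\cU(X)}E(X_U)\to E(X)$ is an equivalence for every $X$.

\begin{prop}
$E$ is $u$-continuous.
\end{prop}
\begin{proof}
The poset $\Bl(X_U)$ is a full subposet of $\Bl(X)$, so $\bF(X_U)\to\bF(X)$ is fully faithful. This functor commutes with $\tau_U$ and $\epsilon_U$. A $U$-small carrier on $X$ is a carrier on $X_U$. Hence $\Cell(X)$ is the filtered union of the subcategories $\Cell(X_U)$, and $\Tor(X)$ is the filtered union of the subcategories $\Tor(X_U)$. Now use \eqref{eq:E}.
\end{proof}

\subsection{Subspace inclusions and continuity}

Let $i\colon A\to X$ be the inclusion of an invariant subset with the induced structures.

\begin{prop}\label{prop:sub}
$\bV(i)\colon\bV(A)\to\bV(X)$ is fully faithful.
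\end{prop}
\begin{proof}
For $U$ in $\cU(X)$ put $U_A:=U\cap(A\times A)$. Every element of $\cU(A)$ has this form. Let $M$ and $N$ be in $\Cell(A)$. The functor $i_!$ and the inequality $it_{U_A}\le t_Ui$ give a map
\begin{equation}\label{eq:sub}
[\tau_{U_A}M,N]\to[\tau_Ui_!M,i_!N]\ .
\end{equation}
By adjunction, it is induced by a morphism $t_{U_A}^*N\to i^*t_U^*i_!N$. By \eqref{eq:kan}, the value of this morphism at a block $B$ of $A$ is the identity of $N(U_A[B])=N(U[B]\cap A)$. So \eqref{eq:sub} is bijective. Pass to the colimit over $U$ and apply Proposition~\ref{prop:hom}.
\end{proof}

From now on we identify $\bV(A)$ with its essential image in $\bV(X)$. Up to equivalence, its objects are the cellular objects $\beta_!M$ with $\beta(p)\subseteq A$ for all $p$.

A subset of $X$ is \emph{locally finite} if it has finite intersection with every bounded set. The functor $E$ is \emph{continuous} if $\colim_LE(L)\to E(X)$ is an equivalence for every $X$, where $L$ runs through the directed poset of invariant locally finite subsets.

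\begin{prop}
$E$ is continuous.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:sub}, it suffices to show that every $\beta_!M$ in $\bV(X)$ lies in some $\bV(L)$. Let $\beta\colon P\to\Bl(X)$ be $U$-small. Since the action on $P$ is free, we can choose points $x_p$ in $\beta(p)$ with $x_{gp}=gx_p$. The set $L$ of these points is invariant, and it is locally finite by (C2). Put
\[ \alpha(p):=\{x_q\mid q\le p\}\ . \]
Then $\alpha\le\beta\le t_U\alpha$, and $\alpha$ is a carrier with values in $L$. Lemma~\ref{lem:move} gives $\beta_!M\simeq\alpha_!M$ in $\bV(X)$.
\end{proof}

\subsection{Excision}\label{sec:excision}

A \emph{big family} on $X$ is a filtered family $\cY=(Y_\ell)_\ell$ of invariant subsets such that every thickening of a member lies in a member. A \emph{complementary pair} $(Z,\cY)$ consists of an invariant subset $Z$ and a big family with $Z\cup Y_\ell=X$ for some $\ell$. Put $E(\cY):=\colim_\ell E(Y_\ell)$ and $Z\cap\cY:=(Z\cap Y_\ell)_\ell$. The functor $E$ is \emph{excisive} if for every complementary pair the square
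\[ \begin{array}{ccc} E(Z\cap\cY)&\longrightarrow&E(Z)\\ \downarrow&&\downarrow\\ E(\cY)&\longrightarrow&E(X)\end{array} \]
is a pushout.

\begin{prop}
$E$ is excisive.
\end{prop}
\begin{proof}
Consider the following full stable subcategories of $\bV(X)$:
\[ \bA:=\bV(Z)\ ,\qquad\bB:=\bigcup_\ell\bV(Y_\ell)\ ,\qquad\bI:=\bigcup_\ell\bV(Z\cap Y_\ell)\ . \]
The cofibres of the rows of the square are $H(\bA/\bI)$ and $H(\bV(X)/\bB)$. So it suffices to check the two assumptions of Lemma~\ref{lem:verdier}.

For the first, let $\beta_!M$ be cellular with $\beta$ $U$-small, and choose $\ell$ with $Z\cup Y_\ell=X$. Cut along $P_0:=\{p\mid\beta(p)\subseteq Z\}$ using Lemma~\ref{lem:cut}. Then $\beta_{0,!}M_0$ lies in $\bA$. For $p$ in $P_1$ the block $\beta(p)$ meets $Y_\ell$, so it lies in $U[Y_\ell]$. Hence $\beta_{1,!}M_1$ lies in $\bB$.

For the second, let $\beta_!M$ be cellular, where $\beta$ is $U$-small with values in $Z$. Let $N$ be cellular with a carrier that takes values in some $Y_\ell$. By Proposition~\ref{prop:hom}, a morphism between them in $\bV(X)$ has the form $\phi\epsilon_V^{-1}$ with $\phi\colon\tau_V\beta_!M\to N$. Cut along
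\[ P_0:=\{p\mid V[\beta(p)]\cap Y_\ell=\emptyset\}\ . \]
By \eqref{eq:kan}, $N$ vanishes on blocks disjoint from $Y_\ell$. Therefore
\[ [\tau_V\beta_{0,!}M_0,N]\cong[M_0,(t_V\beta_0)^*N]=0\ , \]
and $\phi$ factors through $\tau_V\beta_{1,!}M_1$. In $\bV(X)$ this object is equivalent to $\beta_{1,!}M_1$. For $p$ in $P_1$ the block $\beta(p)$ meets $V^{-1}[Y_\ell]$, so it lies in $Z\cap(UV^{-1})[Y_\ell]$. Hence $\beta_{1,!}M_1$ lies in $\bI$.
\end{proof}

\subsection{Strong additivity}

Let $(X_i)_{i\in I}$ be a family in $G\BC$. Its \emph{free union} $X$ is the disjoint union with the following structures. The entourages are the sets $\bigcup_iU_i$, where each $U_i$ is an entourage of $X_i$. The bounded sets are the finite unions of bounded subsets of the $X_i$. Excision gives $E(X)\simeq E(X_i)\oplus E(X\setminus X_i)$, and hence projections $E(X)\to E(X_i)$. The functor $E$ is \emph{strongly additive} if these projections always induce an equivalence $E(X)\to\prod_iE(X_i)$.

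\begin{prop}
If $\bM$ has set-indexed products and $H$ preserves them, then $E$ is strongly additive.
\end{prop}
\begin{proof}
We have $\Bl(X)=\coprod_i\Bl(X_i)$, so restriction gives $\bF(X)\simeq\prod_i\bF(X_i)$. A carrier on $X$ is the same as a family of carriers on the $X_i$, and $\cU(X)=\prod_i\cU(X_i)$. Hence
\[ \Cell(X)\simeq\prod_i\Cell(X_i)\qquad\text{and}\qquad\Tor(X)\simeq\prod_i\Tor(X_i)\ . \]
Products in $\bM$ are exact, so \eqref{eq:E} yields $E(X)\simeq\prod_iE(X_i)$. The $i$-th component of this equivalence is the identity on $E(X_i)$ and zero on $E(X\setminus X_i)$. It is therefore the projection defined above.
\end{proof}

\subsection{Calculation on orbits}

Let $S$ be a $G$-set and put $X:=G_{can,min}\otimes S_{min,max}$. The blocks of $X$ are the sets $F\times\{s\}$ with $F$ finite and non-empty. Sending such a block to $s$ defines a map $\pi\colon\Bl(X)\to S$ which is natural in $S$.

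\begin{prop}\label{prop:orbits}
The functor $\pi_!$ induces an equivalence
\[ \Idem\bV(G_{can,min}\otimes S_{min,max})\simeq\bC[S]^\omega \]
which is natural in $S$.
\end{prop}
\begin{proof}
Since $\pi t_U=\pi$, the functor $\pi_!$ inverts every $\epsilon_U$. So it annihilates torsion objects and induces $\bV(X)\to\bC[S]$, naturally in $S$.

Let $B$ be a block and let $D$ in $\bC$ be compact. The map $g\mapsto gB$ is a carrier, so $\langle B,D\rangle$ is cellular. Conversely, every cellular object is a finite extension of such cells. Indeed, every block has a translate meeting the bounded set $\{1\}\times S$, so the poset $P$ of any carrier has finitely many orbits by (C2). If $P$ is non-empty, it has a minimal element. The orbit of this element is free, discrete and downward closed. Cutting along it splits off a cell, and we conclude by induction.

The thickenings $U[B]$ are cofinal in the directed poset of blocks over $s:=\pi(B)$. For cellular $N$, Proposition~\ref{prop:hom}, \eqref{eq:cell} and the compactness of $D$ therefore give
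\begin{align*}
[\langle B,D\rangle,N]_{\bV(X)}&\cong\colim_U\,[\langle U[B],D\rangle,N]\cong\colim_U\,[D,N(U[B])]\\
&\cong[D,(\pi_!N)(s)]\cong[\pi_!\langle B,D\rangle,\pi_!N]\ .
\end{align*}
This bijection is the map induced by $\pi_!$. By the five lemma, $\bV(X)\to\bC[S]$ is fully faithful. Its image consists of compact objects and contains the generators $\langle s,D\rangle$, so its idempotent completion is $\bC[S]^\omega$.
\end{proof}

\begin{rem}
If $G$ is infinite, then the only carrier on the one-point space is empty, so $E(*)\simeq0$. This is harmless, since Definition~\ref{def:cp} only prescribes the values on the spaces in Proposition~\ref{prop:orbits}. We do not claim that $E$ agrees on all spaces with the theory constructed in \cite{BCKW}.
\end{rem}

\section{Transfers}

\subsection{Spans of \texorpdfstring{$G$}{G}-posets}

Let $\mathcal{X}$ be a category with pullbacks. Let $\mathcal{R}$ be a class of morphisms which contains the isomorphisms and is closed under composition and pullback. We write $\Span(\mathcal{X},\mathcal{R})$ for the $\infty$-category of spans $x\xleftarrow{w}z\xrightarrow{a}y$ with $w$ in $\mathcal{R}$, composed by pullback. It receives a functor from $\mathcal{X}$. Let $F\colon\mathcal{X}\to\CAT$ be a functor, and write $a_!:=F(a)$.

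\begin{theorem}[{Barwick \cite[Sec.~11]{Barwick}; see also \cite[Thm.~4.2.6]{Mac}, \cite[Sec.~3]{CLR}}]\label{thm:unfurl}
Assume:
\begin{enumerate}
\item For $w$ in $\mathcal{R}$, the functor $w_!$ has a right adjoint $w^*$.
\item For every pullback square $wa'=aw'$ with $w$ in $\mathcal{R}$, the base change transformation $a'_!w'^*\to w^*a_!$ is an equivalence.
\end{enumerate}
Then $F$ extends to a functor $\Span(\mathcal{X},\mathcal{R})\to\CAT$ which sends the span $(w,a)$ to $a_!w^*$.
\end{theorem}

We take $\mathcal{X}=G\Pos$. Let $\mathcal{R}$ be the class of \emph{right fibrations}, that is, of maps $w\colon Q'\to Q$ such that $Q'_{\le q}\to Q_{\le w(q)}$ is an isomorphism for every $q$ in $Q'$. It has the required closure properties.

\begin{lem}\label{lem:bc}
The functor $\bC[-]\colon G\Pos\to\CAT$ satisfies the assumptions of Theorem~\ref{thm:unfurl}.
\end{lem}
\begin{proof}
Only (2) needs an argument. Let $a\colon P\to Q$ be any map and let $w\colon Q'\to Q$ be a right fibration. By \eqref{eq:kan}, the base change transformation at $q$ in $Q'$ is the map of colimits induced by
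\[ P\times_QQ'_{\le q}\to P\times_QQ_{\le w(q)}\ . \]
This map of posets is an isomorphism.
\end{proof}

\subsection{Existence of transfers}

We recall the definitions from \cite[Sec.~2]{trans}. An equivariant controlled map $w\colon W\to X$ between $G$-bornological coarse spaces is a \emph{covering} if the following hold:
\begin{enumerate}
\item $w$ maps each coarse component isomorphically onto a coarse component.
\item The coarse structure of $W$ is generated by the sets
\[ U^w:=\{(y,y')\mid(w(y),w(y'))\in U\text{ and }y,y'\text{ lie in the same component}\} \]
for the entourages $U$ of $X$.
\item $w$ sends bounded sets to bounded sets.
\item For every bounded subset $B$ of $W$, there is a finite bound on the number of components that meet $B$ and lie over a given component of $X$.
\end{enumerate}

The $\infty$-category $G\BC_{\tr}$ has the same objects as $G\BC$. Its morphisms are spans $X\xleftarrow{w}W\xrightarrow{f}Y$, where $w$ is a covering and $f$ is a morphism of $G\BC$ which preserves bounded sets. Its higher simplices are the usual diagrams of iterated spans, whose squares are pullbacks of the underlying coarse spaces. The functor $\iota\colon G\BC\to G\BC_{\tr}$ sends $f\colon X\to Y$ to $X\xleftarrow{\id}\hat X\xrightarrow{f}Y$. Here $\hat X$ has the coarse structure of $X$ and the bornology pulled back from $Y$. A functor on $G\BC$ \emph{admits transfers} if it extends along $\iota$.

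\begin{prop}\label{prop:transfers}
$\bV$ admits transfers, and hence so does $E$.
\end{prop}
\begin{proof}
Let $w\colon W\to X$ be a covering. By (1), $w$ is injective on every block, so $\Bl(W)\to\Bl(X)$ is a right fibration. For an equivariant controlled map $f\colon X'\to X$ we claim that
\[ \Bl(X'\times_XW)\cong\Bl(X')\times_{\Bl(X)}\Bl(W)\ . \]
Let $B$ and $A$ be blocks of $X'$ and $W$ with $f(B)=w(A)$. Then $B\times_XA$ is a block which maps bijectively onto $B$ and surjectively onto $A$. Any block with images $B$ and $A$ is contained in it, and is therefore equal to it. So $(B,A)\mapsto B\times_XA$ is a monotone inverse of the canonical map, which proves the claim.

Applying $\Bl$ to diagrams of spans thus defines a functor $G\BC_{\tr}\to\Span(G\Pos,\mathcal{R})$. Since $\Bl$ does not depend on the bornology, its composition with $\iota$ is $G\BC\to G\Pos\to\Span(G\Pos,\mathcal{R})$. By Theorem~\ref{thm:unfurl} and Lemma~\ref{lem:bc}, $\bF$ extends to $G\BC_{\tr}$, and a span $(w,f)$ acts by $f_!w^*$. It remains to show that $w^*$ preserves cellular objects and torsion objects. Together with Lemma~\ref{lem:push}, this extends $\Cell$ and $\Tor$, and hence their quotient $\bV$.

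Let $\beta\colon P\to\Bl(X)$ be a $U$-small carrier and let $M$ in $\bC[P]$ be pointwise compact. Put $P':=P\times_{\Bl(X)}\Bl(W)$, with projection $\beta'$ to $\Bl(W)$. Lemma~\ref{lem:bc} gives
\[ w^*\beta_!M\simeq\beta'_!\pr_P^*M\ , \]
and $\pr_P^*M$ is pointwise compact. The action on $P'$ is free, and $\beta'$ is $U^w$-small. For (C2), let $B$ be bounded in $W$, and consider the pairs $(p,A)$ in $P'$ such that $A$ meets $B$. Then $\beta(p)$ meets the bounded set $w(B)$, which leaves finitely many $p$. For given $p$, the block $A$ is determined by its coarse component, and (4) leaves finitely many of those. So $\beta'$ is a carrier.

Finally, $\epsilon_U$ vanishes on $T$ if and only if its adjoint $T\to t_U^*T$ vanishes. By (1) we have $wt_{U^w}=t_Uw$. So $w^*$ sends $T\to t_U^*T$ to $w^*T\to t_{U^w}^*w^*T$, and it therefore preserves torsion objects.
\end{proof}

\section{The \texorpdfstring{$K$}{K}-theoretic Novikov conjecture}

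\subsection{CP-functors}

Let $\bD$ be in $\Fun(BG,\Cle)$ and let $H\colon\Cex\to\bM$ be a functor.

\begin{theorem}\label{thm:general}
Assume:
\begin{enumerate}
\item $\bM$ is stable, complete, cocomplete and compactly generated.
\item $H$ is a finitary localising invariant which preserves set-indexed products.
\end{enumerate}
Then $H\circ\St\circ j_!\bD$ is a hereditary CP-functor.
\end{theorem}
\begin{proof}
First let $\bC$ be any compactly generated stable $\infty$-category with $G$-action. By Section~\ref{sec:props} and Proposition~\ref{prop:transfers}, the functor $E$ from \eqref{eq:E} is an equivariant coarse homology theory which is continuous, is strongly additive and admits transfers. By Proposition~\ref{prop:orbits}, $H(\bC[-]^\omega)$ is therefore a CP-functor.

This functor is hereditary. Let $\phi\colon G\to Q$ be surjective with kernel $N$. The stable $\infty$-category $\bC':=\bC^{hN}$ carries a $Q$-action, and it is compactly generated because it is equivalent to $\bC[G/N]$. Taking homotopy fixed points in stages gives
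\[ \Fun(\Res_\phi S,\bC)^{hG}\simeq\Fun(S,\bC')^{hQ} \]
for $Q$-sets $S$. This is natural with respect to the restriction functors, and hence with respect to their left adjoints. So $H(\bC[-]^\omega)\circ\Res_\phi\simeq H(\bC'[-]^\omega)$, which is a CP-functor by the first paragraph applied to $Q$ and $\bC'$.

Now take $\bC:=\Ind(\St\bD)$. The left adjoint $\St$ commutes with $j_!$, and $H$ inverts idempotent completions. Lemma~\ref{lem:induction} therefore gives
\[ H\circ\St\circ j_!\bD\simeq H\circ j_!(\St\bD)\simeq H(\bC[-]^\omega)\ .\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:K}, Theorem~\ref{thm:general} applies to $H=K$.
\end{proof}

\subsection{Split injectivity}

The injectivity theorems of \cite{desc} hold for all hereditary CP-functors, so they apply to $K\bD_G$. As in \cite{BCKW}, we record one of them.

\begin{kor}\label{kor:linear}
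Assume:
\begin{enumerate}
\item $G$ is a finitely generated subgroup of a virtually connected Lie group, or of $GL_n(R)$ for a commutative unital ring $R$.
\item The classifying space $E_{\Fin}G$ has a finite-dimensional $G$-CW-model.
\end{enumerate}
Then for every $\bD$ in $\Fun(BG,\Cle)$ the assembly map
\[ \colim_{G_{\Fin}\Orb}K\bD_G\to K\bD_G(*) \]
has a left inverse.
\end{kor}
\begin{proof}
By \cite[Cor.~2.11]{desc}, under these assumptions the assembly map of every hereditary CP-functor has a left inverse. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{BEKW20b}

\bibitem[Bar17]{Barwick}
C.~Barwick.
\newblock Spectral Mackey functors and equivariant algebraic $K$-theory (I).
\newblock {\em Adv. Math.}, 304:646--727, 2017.

\bibitem[BCKW25]{BCKW}
U.~Bunke, D.-C.~Cisinski, D.~Kasprowski, and C.~Winges.
\newblock Controlled objects in left-exact $\infty$-categories and the Novikov conjecture.
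\newblock {\em Bull. Soc. Math. France}, 153(2):295--458, 2025. Section numbers refer to arXiv:1911.02338.

\bibitem[BEKW20a]{equicoarse}
U.~Bunke, A.~Engel, D.~Kasprowski, and C.~Winges.
\newblock Equivariant coarse homotopy theory and coarse algebraic $K$-homology.
\newblock In {\em $K$-theory in algebra, analysis and topology}, pages 13--104. Amer. Math. Soc., 2020.

\bibitem[BEKW20b]{desc}
U.~Bunke, A.~Engel, D.~Kasprowski, and C.~Winges.
\newblock Injectivity results for coarse homology theories.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 121(6):1619--1684, 2020.

\bibitem[BEKW20c]{trans}
U.~Bunke, A.~Engel, D.~Kasprowski, and C.~Winges.
\newblock Transfers in coarse homology.
\newblock {\em M\"unster J. Math.}, 13(2):353--424, 2020.

\bibitem[BGT13]{BGT}
A.~J. Blumberg, D.~Gepner, and G.~Tabuada.
\newblock A universal characterization of higher algebraic $K$-theory.
\newblock {\em Geom. Topol.}, 17(2):733--838, 2013.

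\bibitem[BKW21]{BKW}
U.~Bunke, D.~Kasprowski, and C.~Winges.
\newblock Split injectivity of $A$-theoretic assembly maps.
\newblock {\em Int. Math. Res. Not.}, 2021(2):885--947, 2021.

\bibitem[CLR25]{CLR}
B.~Cnossen, T.~Lenz, and M.~Ramzi.
\newblock Universality of Barwick's unfurling construction.
\newblock arXiv:2502.18278, 2025.

\bibitem[CP95]{CP}
G.~Carlsson and E.~K. Pedersen.
\newblock Controlled algebra and the Novikov conjectures for $K$- and $L$-theory.
\newblock {\em Topology}, 34(3):731--758, 1995.

\bibitem[GS14]{GS}
S.~Guillermou and P.~Schapira.
\newblock Microlocal theory of sheaves and Tamarkin's non displaceability theorem.
\newblock In {\em Homological mirror symmetry and tropical geometry}. Springer, 2014. arXiv:1106.1576.

\bibitem[KW19]{KW}
D.~Kasprowski and C.~Winges.
\newblock Algebraic $K$-theory of stable $\infty$-categories via binary complexes.
\newblock {\em J. Topol.}, 12(2):442--462, 2019.

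\bibitem[Lur]{SAG}
J.~Lurie.
\newblock Spectral algebraic geometry.
\newblock Available from the author's homepage.

\bibitem[Lur09]{HTT}
J.~Lurie.
\newblock {\em Higher topos theory}, volume 170 of {\em Ann. of Math. Stud.}
\newblock Princeton University Press, 2009.

\bibitem[Mac22]{Mac}
A.~W. Macpherson.
\newblock A bivariant Yoneda lemma and $(\infty,2)$-categories of correspondences.
\newblock {\em Algebr. Geom. Topol.}, 22(6):2689--2774, 2022.

\bibitem[Nee01]{Neeman}
A.~Neeman.
\newblock {\em Triangulated categories}, volume 148 of {\em Ann. of Math. Stud.}
\newblock Princeton University Press, 2001.

\bibitem[NS18]{NS}
T.~Nikolaus and P.~Scholze.
\newblock On topological cyclic homology.
\newblock {\em Acta Math.}, 221(2):203--409, 2018.

\bibitem[PW85]{PW}
E.~K. Pedersen and C.~A. Weibel.
\newblock A nonconnective delooping of algebraic $K$-theory.
\newblock In {\em Algebraic and geometric topology}, volume 1126 of {\em Lecture Notes in Math.}, pages 166--181. Springer, 1985.

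\bibitem[RW90]{RW}
A.~Ranicki and M.~Weiss.
\newblock Chain complexes and assembly.
\newblock {\em Math. Z.}, 204:157--185, 1990.

\bibitem[UW19]{UW}
M.~Ullmann and C.~Winges.
\newblock On the Farrell--Jones conjecture for algebraic $K$-theory of spaces: the Farrell--Hsiang method.
\newblock {\em Ann. K-Theory}, 4(1):57--138, 2019.

\bibitem[Wei02]{Weiss}
M.~Weiss.
\newblock Excision and restriction in controlled $K$-theory.
\newblock {\em Forum Math.}, 14(1):85--119, 2002.

\end{thebibliography}

\end{document}
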